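\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\x}{\mathbf x}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\w}{\mathbf w}
\newcommand{\rr}{\mathbf r}
\newcommand{\ee}{\mathbf e}
\newcommand{\hp}{\mathbf h_p}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bell}{\boldsymbol\ell}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{The Minimum Aggregation Error of RIS-Aided Over-the-Air Federated Learning Under Unknown Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reconfigurable intelligent surface (RIS) with $N$ elements lets $K$ devices aggregate gradients over the air without bias, although the devices do not know their channels and the server does not know those of the interferers. Shi \emph{et al.} achieved this with computation and interference errors of order $1/N$. We characterize the smallest worst-case mean square error (MSE) in their model, over all unbiased choices of powers, phases and denoising factors, for every $N$ and every $K\ge3$. The optimal computation error is $N^{-1}\exp(-\Theta(N/\max\{K-N,1\}))$ up to constant factors. It is thus exponentially small whenever $K\le N$. The interference and noise errors have a floor, which is attained at the same time within a factor $1+\mathcal O(\min\{1,K/N\})$. For $1\ll K-N\ll N$ the constant in the exponent is $\ln(2\pi)-1-\gamma_E\approx0.2607$, where $\gamma_E$ is Euler's constant. For $K\gg N\gg1$ we find the exact leading term and the optimal power control. The resulting convergence guarantee needs no gradient dissimilarity assumption.
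\end{abstract}

\section{Introduction}
\IEEEPARstart{O}{ver-the-air} federated learning (AirFL) uses the superposition of radio signals to average local gradients in one transmission \cite{yang}. The average is corrupted in two ways. Fading gives the devices unequal weights, which causes a \emph{computation error}. Foreign transmitters and the receiver add \emph{interference and noise errors}.

Shi \emph{et al.} \cite{shi} showed that a passive RIS reduces both without channel state information at the transmitters (CSIT); see also \cite{shi2}. They match the phases to a weighted sum of the device channels. Their two schemes are unbiased, with computation and interference errors of order $1/N$ and a noise error of order $1/N^2$ \cite[Theorem 3]{shi}. They give no converse, and they leave the joint optimization of weights and powers open.

Another approach is to make the cascaded channels proportional to the desired weights in each fading block. This idea is due to Liu, Yuan and Zhang \cite{liu}, who compute the phases by difference-of-convex programming and observe numerically that a small RIS makes the problem infeasible. In constant-envelope precoding, Mohammed and Larsson \cite{ml} proved approximate solvability of similar equations for a fixed number of users. The RIS size needed for interference nulling has been studied by dimension counting, relaxation and simulation \cite{jiang,wang}. Chen \emph{et al.} \cite{chen} obtained a $1/N^2$ law for over-the-air computation with line-of-sight links. These results do not determine the optimal MSE in the model of \cite{shi}. That requires joint control of the alignment residual, the array gain and the failure probability, including when $K$ is close to $N$ or larger.

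Our contributions are as follows.
\begin{itemize}
\item We prove that exact alignment, with an array gain of the largest possible order, fails with exponentially small probability for all $K\le N$. We bound the residual beyond that point. For small $K/N$, a geometrically convergent sequence of linear programs finds the phases.
\item We give matching upper and lower bounds on the optimal MSE for all $N$, all $K\ge 3$ and all path losses and power levels (Theorem~\ref{t:main}). The leading constant is exact for $K\ll N$, up to an exponentially small additive term.
\item We find the exact exponent in the transition region and the exact leading term for $K\gg N$ (Theorem~\ref{t:sharp}).
\item We remove the data heterogeneity parameter from the convergence bound of \cite[Theorem 4]{shi}.
\end{itemize}

The alignment proof follows Talagrand's strategy for the perceptron \cite{tal}: estimate the effect of one constraint, then deduce concentration of a truncated partition function. Nakajima and Sun \cite{ns} extended that strategy to interval constraints, with constants depending on the interval and tails down to $e^{-c\sqrt N}$. We need tails down to $e^{-cN}$ uniformly as the width of the constraint tends to zero, and Lemma~\ref{l:one} supplies them. Combining concentration with a weak second moment bound is an idea of Frieze \cite{frieze}. Our algorithm combines Kashin representations \cite{lv} with the iteration of Graves \cite{graves}.

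Sections II and III give the model and the objective. Section IV constructs the schemes, Section V analyzes them, and Section VI gives examples. Section VII concludes. All proofs are in the appendices.

\emph{Notation:} The letters $c,C$ denote positive absolute constants that may change between occurrences. A subscript shows dependence on a parameter. We identify $\mathbb C^N$ with $\mathbb R^{2N}$ through $\langle\f,\x\rangle=\Re\{\x^H\f\}$. A \emph{standard} vector or matrix has independent $\mathcal N(0,1)$ real entries. For matrices, $\|\cdot\|$ is the operator norm.

\section{System Model}
We use the model of \cite{shi} and assume $K\ge3$.

\subsection{Learning Model}
A parameter server (PS) minimizes $F=\frac1K\sum_kF_k$ over $\mathbb R^D$. In round $t$, device $k$ computes a stochastic gradient $\g_k$ of $F_k$ at the current model $\mathbf u_t$, with $\|\g_k\|\le G$. The PS forms an estimate $\hat\g$ of $\g=\frac1K\sum_k\g_k$ and sets $\mathbf u_{t+1}=\mathbf u_t-\eta\hat\g$.

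\subsection{Communication Model}
With a set $\mathcal M$ of $M$ interferers, the received signal and the estimate are
\begin{equation}
\mathbf y=\sum_{k=1}^K\beta_k\sqrt{p_k}\,\hp^H\mathbf\Theta\mathbf h_{r,k}\,\g_k+\sum_{i\in\mathcal M}\beta_i\sqrt{P_i}\,\hp^H\mathbf\Theta\mathbf h_{r,i}\,\tilde\g_i+\mathbf z,\qquad \hat\g=\frac{\Re\{\mathbf y\}}{\lambda}.
\end{equation}
The channel vectors are independent $\mathcal{CN}(\mathbf 0,\mathbf I_N)$, and the noise is $\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I_D)$. The matrix $\mathbf\Theta$ is diagonal with unit-modulus entries, and the $\beta$'s are large-scale gains. The gradients and the unit vectors $\tilde\g_i\in\mathbb R^D$ are independent of the current fading and noise. The powers satisfy $p_kG^2\le P_k$. The PS knows $\hp,\mathbf h_{r,1},\dots,\mathbf h_{r,K}$ but no interferer's channel. Put
\[
\alpha_k=\beta_k\sqrt{P_k},\quad b_k=G\beta_k\sqrt{p_k}\le\alpha_k,\quad S=\sum_{k=1}^K\alpha_k^{-2},\quad S_b=\sum_{k=1}^Kb_k^{-2},\quad P_{\rm I}=\sum_{i\in\mathcal M}\beta_i^2P_i .
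\]
The weight of $\g_k$ in $\hat\g$ is $\ell_k=b_k\Re\{\hp^H\mathbf\Theta\mathbf h_{r,k}\}/(G\lambda)$.

\section{Design of the Performance Objective}
A \emph{design} consists of deterministic powers and a rule that chooses $\mathbf\Theta$ and $\lambda$ from the channels known to the PS. We allow $\lambda=\infty$, which discards the round. The design is \emph{unbiased} if $\E\ell_k=1/K$ for all $k$. This forces $b_k>0$. The two goals of \cite{shi}, no bias and least MSE, lead to
\begin{equation}
\MSE^\star=\inf_{\text{unbiased designs}}\ \sup_{\|\g_1\|,\dots,\|\g_K\|\le G}\E\|\hat\g-\g\|^2 .
\end{equation}
Our benchmark is the sum of the interference and noise errors of Scheme II in \cite[Theorem 3]{shi}:
\begin{equation}
\Delta=\frac{8G^2S\,\bar W}{\pi^2NK^2},\qquad \bar W=P_{\rm I}+\frac{\sigma^2D}{N}.
\end{equation}
That theorem, applied to gradients of norm $G$ with independent random signs, shows that both schemes of \cite{shi} have worst-case MSE at least $\Delta+0.7\,G^2/N$.

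We now normalize the problem. Let $a_n=|h_{p,n}|/\|\hp\|$. The vector $\mathbf a$ is independent of $\|\hp\|$. Choosing $\mathbf\Theta$ means choosing the unit vector
\[
\x=\mathbf\Theta^H\hp/\|\hp\|\ \in\ \X=\{\x\in\mathbb C^N:|x_n|=a_n\text{ for all }n\}.
\]
Let $\A$ be the standard $K\times2N$ matrix with rows $\sqrt2\,\mathbf h_{r,k}$. Let $\w$ be the unit vector with $w_k=1/(b_k\sqrt{S_b})$, and let the columns of $\mathbf Q$ be an orthonormal basis of $\w^\perp$. Then $\f=\A^T\w$ and $\B=\mathbf Q^T\A$ are independent and standard, and
\[
\A\x=s\w+\mathbf Q\rr,\qquad s=\langle\f,\x\rangle,\qquad \rr=\B\x\in\mathbb R^{K-1}.
\]
We call $s$ the \emph{gain} and $\rr$ the \emph{residual}. Define
\[
\tau=\frac{K\|\hp\|}{\lambda G\sqrt{2S_b}},\qquad W=P_{\rm I}+\frac{\sigma^2D}{\|\hp\|^2},\qquad e_k=K\ell_k-1=\frac{\tau(\A\x)_k}{w_k}-1 .
\]
Given what the PS knows, the coefficients $\hp^H\mathbf\Theta\mathbf h_{r,i}$, $i\in\mathcal M$, are independent $\mathcal{CN}(0,\|\hp\|^2)$. Hence
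\begin{equation}\label{e:mse}
\E\|\hat\g-\g\|^2=\underbrace{\frac1{K^2}\sum_{k,l}\E[e_ke_l]\,\g_k^T\g_l}_{\text{computation}}+\underbrace{\frac{G^2S_b}{K^2}\,\E[\tau^2W]}_{\text{interference and noise}} .
\end{equation}

The phases of \cite{shi} correspond to $x_n^0=a_nf_n/|f_n|$. They maximize $|s|$, with value $s_0=\sum_na_n|f_n|$. Their residual $\rr_0=\B\x^0$ is standard and independent of $(\hp,\f)$. The variable $U=\|\hp\|s_0=\sum_n|h_{p,n}||f_n|$ is a sum of independent terms, and
\begin{equation}\label{e:U}
(\E U)^2=\frac{\pi^2N^2}8,\qquad \operatorname{Var}U=\Big(2-\frac{\pi^2}8\Big)N\le N,\qquad \E s_0^2=\frac{\E U^2}N\le\frac{\pi^2(N+1)}8 .
\end{equation}

\section{RIS-Empowered Aligned Aggregation}
\subsection{Channel Alignment with Large Gain}
The gain $s_0$ has order $\sqrt N$. Our first theorem removes the residual while keeping that order.

\begin{theorem}\label{t:align}
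Let $N\ge C$ and $K\le(1+c)N$. Put $\delta=0$ if $K\le N$, and $\delta=e^{-cN/(K-N)}$ otherwise. With probability at least $1-e^{-cN}$, some $\x\in\X$ satisfies
\begin{equation}\label{e:feas}
\|\B\x\|\le3\delta\sqrt N,\qquad\langle\f,\x\rangle\ge c\sqrt N .
\end{equation}
\end{theorem}
\begin{proof}See Appendix \ref{a:align}.\end{proof}

For small $K/N$, a slight correction of $\x^0$ suffices. For $\bphi\in\mathbb R^N$ write $\x(\bphi)=(x_n^0e^{j\phi_n})_n$, and let $\mathbf J$ be the Jacobian of $\bphi\mapsto\B\x(\bphi)$ at zero. Starting from $\bphi_0=\mathbf 0$, iterate the linear program
\begin{equation}\label{e:iter}
\bphi_{i+1}=\bphi_i+\arg\min\{\|\mathbf v\|_\infty:\mathbf J\mathbf v=-\B\x(\bphi_i)\}.
\end{equation}

\begin{theorem}\label{t:alg}
Let $K\le cN$. With probability at least $1-Ce^{-cN}$, each step of \eqref{e:iter} at least halves the norm of the residual, and the limit point satisfies
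\[
\rr=\mathbf 0,\qquad s>0,\qquad s^{-2}\le s_0^{-2}\big(1+32\|\rr_0\|^2/N\big).
\]
\end{theorem}
\begin{proof}See Appendix \ref{a:alg}.\end{proof}

\subsection{Proposed Aggregation Schemes}
Besides full power, $b_k=\alpha_k$, we use the \emph{capped} powers $b_k^2=\min\{\alpha_k^2,K/S\}$. They satisfy
\begin{equation}\label{e:cap}
S_b\le2S,\qquad\sum_kw_k^{-2}=S_b\sum_kb_k^2\le2K^2 .
\end{equation}

\subsubsection{Scheme A}
This scheme is for $N\ge C$ and $K\le(1+c)N$. It uses full power if $K\le N$ and capped powers otherwise.

In the range of Theorem~\ref{t:alg}, let $\x$ be the limit of \eqref{e:iter}, and let $\mathcal S$ be the event of that theorem intersected with $\{U\ge\E U/2\}$. Outside that range, let $\mathcal S$ be the event that \eqref{e:feas} has a solution, and let $\x$ be the lexicographically first solution. With $p=\PP(\mathcal S^c)$, set
\[
\tau=\frac1{(1-p)s}\ \text{ on }\mathcal S,\qquad\tau=0\ \text{ otherwise}.
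\]

\begin{proposition}\label{p:A}
Scheme A is unbiased and $p\le Ce^{-cN}$. If $K\le N$, its computation error equals $\frac p{1-p}\|\g\|^2$, and its interference and noise errors total at most $(1+CK/N)\Delta$. If $K>N$, its MSE is at most $C\Delta+CG^2(p+\delta^2/N)$.
\end{proposition}

\subsubsection{Scheme B}
This scheme keeps the phases $\x^0$ of \cite{shi}. It uses arbitrary amplitudes $\mathbf b$ and the constant denoising factor given by $\tau=\|\hp\|/\E U$. The next bound is the moment calculation of \cite{shi} for general powers.

\begin{proposition}\label{p:B}
Scheme B is unbiased, and its MSE is at most
\begin{equation}
V(\mathbf b)=\frac{8G^2S_b}{\pi^2NK^2}\Big(\sum_kb_k^2+\bar W\Big).
\end{equation}
With capped powers, $V(\mathbf b)\le2\Delta+16G^2/(\pi^2N)$.
\end{proposition}
\begin{proof}Both propositions are proved in Appendix \ref{a:prop}.\end{proof}

\section{Performance Analysis}
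\subsection{MSE Analysis}
Let $d=\max\{K-N,1\}$. The following theorem is our main result.

\begin{theorem}\label{t:main}
There are absolute constants $c,C>0$ such that, for all $N\ge1$, all $K\ge3$ and all values of the other parameters,
\begin{equation}\label{e:main}
\frac N{N+1}\Delta+\frac{cG^2}Ne^{-CN/d}\ \le\ \MSE^\star\ \le\ \Big(1+C\min\Big\{1,\frac KN\Big\}\Big)\Delta+\frac{CG^2}Ne^{-cN/d}.
\end{equation}
The upper bound is achieved by Scheme A or Scheme B.
\end{theorem}
\begin{proof}See Appendix \ref{a:main}.\end{proof}

\begin{remark}[Avoidable and unavoidable errors]
For $K\le N$, the $1/N$ computation error of \cite{shi} can be replaced by $e^{-cN}$, and no faster than exponential decay is possible. The interference and noise errors of their Scheme II cannot be reduced by more than the factor $N/(N+1)$. In particular, $\MSE^\star=(1+o(1))\Delta+\mathcal O(G^2e^{-cN})$ when $K=o(N)$.
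\end{remark}

Two further regimes admit exact constants. Put $\varsigma=\ln(2\pi)-1-\gamma_E=0.2606\ldots$

\begin{theorem}\label{t:sharp}
Let $N\to\infty$, with the remaining parameters allowed to vary.

(a) Suppose $d\to\infty$ and $d/N\to0$. For every $\epsilon>0$, eventually
\[
\frac N{N+1}\Delta+\frac{G^2}Ne^{-(\varsigma+\epsilon)N/d}\le\MSE^\star\le C_\epsilon\Delta+\frac{G^2}Ne^{-(\varsigma-\epsilon)N/d}.
\]

(b) Suppose $K/N\to\infty$. Then $\MSE^\star=(1+o(1))\min_{0<b_k\le\alpha_k}V(\mathbf b)$. The minimum is attained at $b_k=\min\{\alpha_k,\bar b\}$ for a common level $\bar b$.
\end{theorem}
\begin{proof}See Appendix \ref{a:sharp}.\end{proof}

\begin{remark}[Power control]
When devices far outnumber elements, the phase rule of \cite{shi} is asymptotically optimal and only the level $\bar b$ needs tuning. Their Schemes I and II are the endpoints $\bar b=\min_k\alpha_k$ and $\bar b=\max_k\alpha_k$.
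\end{remark}

\subsection{Convergence Analysis}
\emph{Assumption 1:} $F$ has an $L$-Lipschitz gradient and is bounded below by $F^\star$.

\emph{Assumption 2:} Given the past, the $\g_k$ are independent, with means $\nabla F_k(\mathbf u_t)$ and variances at most $\chi^2$. Fading and noise are drawn afresh in each round.

\begin{theorem}\label{t:conv}
Let $N\ge C$ and $K\le N$. Scheme A with $\eta=1/(\varpi\sqrt T)$ satisfies
\begin{equation}\label{e:conv}
\frac1T\sum_{t=0}^{T-1}\E\|\nabla F(\mathbf u_t)\|^2\le\frac{2\varpi}{\sqrt T}\Big(F(\mathbf u_0)-F^\star+\frac{\varepsilon}{2\varpi^2}\Big),
\end{equation}
where
\[
\varpi=\frac L{1-p},\qquad\varepsilon=L\Big(\frac{\chi^2}{(1-p)K}+\Big(1+\frac{CK}N\Big)\Delta\Big),\qquad p\le Ce^{-cN}.
\]
For arbitrary $K$ and $N$, the design of Theorem~\ref{t:main} satisfies \eqref{e:conv} with $\varpi=L$ and with $\varepsilon/L$ equal to $\chi^2/K$ plus the right side of \eqref{e:main}.
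\end{theorem}
\begin{proof}See Appendix \ref{a:conv}.\end{proof}

\begin{remark}[Data heterogeneity]
The bound in \cite[Theorem 4]{shi} has the form \eqref{e:conv}, but it assumes $\|\nabla F_k\|\le\xi\|\nabla F\|$ and has $\varpi=L(1+\Omega(\xi^2/N))$. That assumption makes every stationary point of $F$ stationary for each $F_k$. Theorem~\ref{t:conv} does not use it.
\end{remark}

\section{Numerical Examples}
These examples evaluate the formulas and are not simulations. Let all devices and interferers have the same fixed value of $\beta\sqrt P$, and fix $M\ge1$, $G$, $D$ and $\sigma$. Then $\Delta\sim8G^2M/(\pi^2NK)$.

For $K=20$, $M=10$ and $N\to\infty$, the worst-case MSE of the schemes in \cite{shi} is about $3\Delta$, while Scheme A attains the optimum $(1+o(1))\Delta$. For $K=N$, their MSE has order $N^{-1}$, while the optimum has order $N^{-2}$. By Theorems \ref{t:main} and \ref{t:sharp}(a), the order $N^{-2}$ persists up to $K=N+(\varsigma-\epsilon)N/\ln N$ and is lost at $K=N+(\varsigma+\epsilon)N/\ln N$.

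\section{Conclusion}
We characterized the minimum MSE of unbiased analog aggregation through an RIS, for the receiver $\Re\{\mathbf y\}/\lambda$. One element per device makes the computation error exponentially small, at a bounded cost in interference suppression.

Two questions remain. When $K/N$ tends to a positive constant other than one, we determine $\MSE^\star$ only up to the constants in \eqref{e:main}, which we have not optimized. Also, Theorem~\ref{t:align} is an existence result, and our efficient alignment algorithm covers only $K\le cN$.

\appendices
\section{Preliminary Lemmas}
We use the following standard facts \cite{ver}.
\begin{itemize}
\item A 1-Lipschitz function of a standard vector exceeds its mean by $u$ with probability at most $e^{-u^2/2}$.
\item The singular values of a standard $n_1\times n_2$ matrix, $n_1\ge n_2$, lie within $\sqrt{n_2}+u$ of $\sqrt{n_1}$, except with probability $2e^{-u^2/2}$.
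\item (Sudakov) If $n$ unit vectors $\x_i$ have pairwise inner products at most $1/6$ and $\f$ is standard, then $\E\max_i\langle\f,\x_i\rangle\ge c\sqrt{\ln n}$.
\end{itemize}
For a probability measure $\mu$ on the unit sphere of $\mathbb R^{2N}$, the symbol $\iint$ denotes integration over $(\x,\x')\sim\mu\otimes\mu$. Write $q=\langle\x,\x'\rangle$ and
\[
R(\theta)=\iint1\{|q|\ge\theta\}(1-q^2)^{-(N-1)/2}.
\]

\begin{lemma}\label{l:overlap}
Let $\mu$ be the uniform measure on the random torus $\X$.

(i) $\E R(0)\le2\sqrt N$.

(ii) For an absolute $h_0\in(0,1)$, $R(1/6)\le e^{-h_0N}$ except with probability $Ce^{-cN}$.

(iii) For each $\epsilon>0$ there is $q_1<1$ such that $R(q_1)\le e^{-(\varsigma-\epsilon)N/2}$ except with probability $C_\epsilon e^{-c_\epsilon N}$.
\end{lemma}

\begin{proof}
Given $\mathbf a$, we have $q=\sum_na_n^2\cos\theta_n$ with independent uniform angles. Let $\boldsymbol\zeta$ be uniform on the unit sphere of $\mathbb C^N$. Its doubled phases are uniform and independent of its moduli. So $(\mathbf a,q)$ may be realized as $a_n=|\zeta_n|$ and $q=\Re\sum_n\zeta_n^2=\|\Re\boldsymbol\zeta\|^2-\|\Im\boldsymbol\zeta\|^2$. Thus $(1+q)/2$ is $\mathrm{Beta}(N/2,N/2)$, as in \cite{va} for $N=2$. Moreover,
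\begin{equation}\label{e:rep}
a_n^2=\frac{1+q}2\frac{X_n^2}{\|\mathbf X\|^2}+\frac{1-q}2\frac{Y_n^2}{\|\mathbf Y\|^2},
\end{equation}
where $\mathbf X,\mathbf Y\in\mathbb R^N$ are standard and $q,\mathbf X,\mathbf Y$ are independent.

(i) The density of $q$ is $(1-q^2)^{N/2-1}/\mathrm B(\frac12,\frac N2)$. Hence $\E R(0)=\pi/\mathrm B(\frac12,\frac N2)\le\sqrt{\pi N/2}$.

(ii) The function $\psi(q)=\E(\frac{1+q}2X_1^2+\frac{1-q}2Y_1^2)^{1/2}$ is even and strictly concave, and $\psi(0)=\E|h_{p,1}|$. So $\psi(q)\le\psi(1/6)<\psi(0)$ for $|q|\ge1/6$. The event
\[
\mathcal T=\{\|\mathbf a\|_1/\sqrt N\ge(\psi(0)+\psi(1/6))/2\}
\]
fails with probability at most $Ce^{-cN}$, by concentration of $\|\hp\|_1$ and $\|\hp\|$.

Given $q$, the quantities $\|\mathbf X\|/\sqrt N$, $\|\mathbf Y\|/\sqrt N$ and $\frac1N\sum_n(\frac{1+q}2X_n^2+\frac{1-q}2Y_n^2)^{1/2}$ are $N^{-1/2}$-Lipschitz. By \eqref{e:rep}, $\|\mathbf a\|_1/\sqrt N$ therefore concentrates at $\psi(q)$, and $\PP(\mathcal T\mid q)\le Ce^{-cN}$ uniformly for $|q|\ge1/6$. With (i), this gives $\E[1_{\mathcal T}R(1/6)]\le C\sqrt Ne^{-cN}$. Markov's inequality proves (ii).

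(iii) Let $\Pi=\prod_n(\sqrt Na_n)$ and $q_1=1-2\nu^2$ for a small $\nu>0$. Suppose $q\ge q_1$; the case $q\le-q_1$ is symmetric. The event $\{\|\mathbf X\|^2\ge2N,\ \|\mathbf Y\|^2\ge N/2\}$ is independent of $(\mathbf a,q)$. By Cram\'er's theorem its probability is $(2/e)^{N/2}e^{o(N)}$. On it, $\sqrt{2N}a_n\le|X_n|+2\nu|Y_n|$. Taking products and expectations,
\[
\E[\Pi\mid q]\le(1+2\nu)^N\Big(\frac e{2\pi}\Big)^{N/2}e^{o(N)}.
\]
By (i), $\E[\Pi R(q_1)]$ obeys the same bound. Since $\E\ln|h_{p,1}|^2=-\gamma_E$, Chernoff bounds give $\Pi\ge e^{-(\gamma_E+\nu)N/2}$ except with exponentially small probability. Take $\nu$ small and apply Markov's inequality.
\end{proof}

For $\delta\in(0,1)$ put $\rho=1-\delta^2$ and $\kappa(u)=\delta^{-1}e^{-\rho u^2/(2\delta^2)}$. This is the density of $\mathcal N(0,\delta^2)$ relative to $\mathcal N(0,1)$. For a standard vector $\mathbf v$, a Gaussian integral gives
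\begin{equation}\label{e:mehler}
\E\kappa(\langle\mathbf v,\x\rangle)=1,\qquad\E[\kappa(\langle\mathbf v,\x\rangle)\kappa(\langle\mathbf v,\x'\rangle)]=(1-\rho^2q^2)^{-1/2}.
\end{equation}

\begin{lemma}[One constraint of any width]\label{l:one}
For any $\mu$ and $\delta$, let $\mathcal L=\int\kappa(\langle\mathbf v,\x\rangle)\,d\mu$ and $\mathcal E=\iint1\{|q|\ge1/6\}(1-\rho^2q^2)^{-1/2}$. Then
\[
\PP(\mathcal L\le y)\le5y^{1/4}+2\mathcal Ey^{-5},\qquad0<y<1 .
\]
\end{lemma}

\begin{proof}
Let $\mathbf v_t$ be a Brownian motion in $\mathbb R^{2N}$. For $0\le t\le\rho$ set
\[
\kappa_t(\x)=\frac1{\sqrt{1-t}}\exp\Big(-\frac{\langle\mathbf v_t,\x\rangle^2}{2(1-t)}\Big),\qquad Y_t(\x)=\frac{\langle\mathbf v_t,\x\rangle}{1-t}.
\]
Then $d\kappa_t=-\kappa_tY_t\langle\x,d\mathbf v_t\rangle$. So $\mathcal L_t=\int\kappa_t\,d\mu$ is a martingale, and $\mathcal L_\rho$ has the law of $\mathcal L$. For $\Phi_t=\int\kappa_t^{3/2}d\mu$, It\^o's formula gives
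\[
d\Phi_t=\tfrac38H_t\,dt-\tfrac32\langle\mathbf m_t,d\mathbf v_t\rangle,\qquad H_t=\int Y_t^2\kappa_t^{3/2}d\mu,\qquad\mathbf m_t=\int\x\,Y_t\kappa_t^{3/2}d\mu .
\]
These integrands are bounded on $[0,\rho]$, and $Y_t^2\kappa_t^3\le(1-t)^{-5/2}$. Write $\|\mathbf m_t\|^2$ as a double integral and split it at $|q|=1/6$. The Cauchy--Schwarz inequality gives
\[
\|\mathbf m_t\|^2\le\tfrac16\Phi_tH_t+\mathcal E(1-t)^{-5/2}.
\]
For $z>0$, the drift of $1/(\Phi_t+z)$ is therefore
\[
-\frac{3H_t}{8(\Phi_t+z)^2}+\frac{9\|\mathbf m_t\|^2}{4(\Phi_t+z)^3}\le\frac{9\mathcal E}{4z^3(1-t)^{5/2}}.
\]
Integrating from $\Phi_0=1$ and using Markov's inequality,
\[
\PP(\Phi_t\le z)\le2z+3\mathcal Ez^{-2}(1-t)^{-3/2}.
\]
Choose $t=\min\{\rho,1-y^3\}$ and $z=2y^{1/4}$. Since $\Phi_t\le(1-t)^{-1/4}\mathcal L_t$, we get $\PP(\mathcal L_t\le2y)\le4y^{1/4}+\mathcal Ey^{-5}$.

By the martingale property and \eqref{e:mehler},
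\[
\E(\mathcal L_\rho-\mathcal L_t)^2=\iint\big[(1-\rho^2q^2)^{-1/2}-(1-t^2q^2)^{-1/2}\big]\le y^3+\mathcal E,
\]
because the bracket is at most $\rho-t$ when $|q|<1/6$. Thus $\PP(|\mathcal L_\rho-\mathcal L_t|\ge y)\le y+\mathcal Ey^{-2}$. Adding the two probabilities proves the lemma.
\end{proof}

\begin{lemma}\label{l:many}
For each $h\in(0,1)$ there is $c_h\in(0,1)$ with the following property. Let $N\ge1/c_h$, $1\le m\le(1+c_h)N$ and $\delta\in(0,1)$. Suppose that $\mu$ satisfies
\begin{equation}\label{e:energy}
R(0)\le e^{c_hN},\qquad\iint1\{|q|\ge1/6\}(1-\rho^2q^2)^{-m/2}\le e^{-hN}.
\end{equation}
Let $\B\in\mathbb R^{m\times2N}$ and $\f$ be independent and standard. With probability at least $1-e^{-c_hN}$, some $\x$ in the support of $\mu$ has $\|\B\x\|\le3\delta\sqrt N$ and $\langle\f,\x\rangle\ge c_h\sqrt N$.
\end{lemma}

\begin{proof}
Put $\omega=e^{-hN/14}$. Define the measure $d\tilde\mu=\prod_{i\le m}\kappa((\B\x)_i)\,d\mu$, its mass $Z$, and $\Psi_m=\ln(Z+\omega)$.

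\emph{1) Effect of one row.} Let $\tilde\mu_i$ and $Z_i$ be defined without row $i$, and put $X_i=\ln\frac{Z+\omega}{Z_i+\omega}$. Let $\mathcal G_i$ be the event
\[
Z_i\le\omega^{-1},\qquad\int1\{|q|\ge1/6\}(1-\rho^2q^2)^{-1/2}\,d\tilde\mu_i^{\otimes2}\le\omega^{13}.
\]
It does not involve row $i$. By \eqref{e:mehler}, \eqref{e:energy} and Markov's inequality, $\PP(\mathcal G_i^c)\le2\omega$.

Condition on the other rows and assume $\mathcal G_i$. We have $Z=Z_i\mathcal L$, with $\mathcal L$ as in Lemma~\ref{l:one} for the measure $\tilde\mu_i/Z_i$. The ratio $e^{X_i}$ lies between $1$ and $\mathcal L$. If $Z_i\le\omega$, then $e^{X_i}\ge1/2$. Otherwise $\mathcal E\le\omega^{11}$ and $e^{X_i}\ge\omega^2/2$, and for $y\ge\omega^2/2$ we have $\mathcal Ey^{-5}\le Cy^{1/2}$. In both cases the conditional probability of $e^{X_i}\le y$ is at most $Cy^{1/4}$ for all $y\in(0,1)$. Together with $\E\mathcal L=1$, this bounds the conditional mean of $e^{|X_i|/8}$ by an absolute constant $C_1$.

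In general $e^{|X_i|}\le1+(Z+Z_i)/\omega$, which has mean at most $3/\omega$. H\"older's inequality gives
\begin{equation}\label{e:bad}
\E\big[1_{\mathcal G_i^c}\,e^{|X_i|/8}\big]\le3\omega^{3/4}.
\end{equation}
In particular, $\E|X_i|\le C$.

\emph{2) Concentration.} Let $\E_i$ be expectation given the first $i$ rows. The martingale differences of $\Psi_m$ are $Y_i=\E_iX_i-\E_{i-1}X_i$. Put $Q_i=\E_{i-1}e^{|X_i|/8}$. By step 1, $Q_i\le C_1+1$ for all $i$, except with probability $3m\omega^{3/4}$.

The variables $Y_i'=Y_i1\{Q_i\le C_1+1\}$ are again martingale differences. Jensen's inequality gives $\E_{i-1}e^{|Y_i'|/8}\le(C_1+1)^2$, so $\E_{i-1}e^{uY_i'}\le e^{Cu^2}$ for $|u|\le1/16$. Since $m\le2N$, Chernoff's bound yields, for large $N$,
\begin{equation}\label{e:conc}
\PP\big(|\Psi_m-\E\Psi_m|\ge\tfrac18\ln(1/\omega)\big)\le e^{-c'N}.
\end{equation}
Here $c'>0$ depends only on $h$. Steps 1 and 2 also apply to any smaller number of rows.

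\emph{3) Location of the mean.} Let $m_0=\min\{m,N-1\}$. With $m_0$ rows, $\E Z=1$ and $\E Z^2\le R(0)$. The Paley--Zygmund inequality gives $Z\ge1/2$ with probability at least $e^{-c_hN}/4$. If $c_h\le c'/2$ and $N$ is large, comparison with \eqref{e:conc} shows that $\E\Psi_{m_0}\ge-\ln2+\frac18\ln\omega$.

Each of the at most $c_hN+1$ further rows changes the mean by at most $C$. For small $c_h$ it follows that $\E\Psi_m\ge\frac14\ln\omega$. By \eqref{e:conc}, with all $m$ rows, $Z\ge\omega^{3/8}-\omega\ge2\omega$ except with probability $e^{-c'N}$.

\emph{4) Gain.} By the definition of $\kappa$, the mean of $\tilde\mu\{\|\B\x\|>3\delta\sqrt N\}$ is the probability that a standard $m$-vector has norm above $3\sqrt N$. This is at most $e^{-N}$. So, except with probability $2\omega$, we have both
\[
\tilde\mu\{\|\B\x\|>3\delta\sqrt N\}\le\omega,\qquad\tilde\mu^{\otimes2}\{|q|\ge1/6\}\le\omega^{13}.
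\]
Restrict $\tilde\mu$ to $\{\|\B\x\|\le3\delta\sqrt N\}$ and normalize it. Two independent samples then have $|q|\ge1/6$ with probability at most $\omega^{11}$. By a union bound, the restricted support contains $\lceil1/\omega\rceil$ points with pairwise $|q|<1/6$.

The vector $\f$ is independent of these points. By Sudakov's inequality and concentration, one of them has $\langle\f,\x\rangle\ge c\sqrt{hN}$, except with probability $e^{-chN}$. Decreasing $c_h$ completes the proof.
\end{proof}

\begin{lemma}\label{l:res}
Take any $n$ devices, labelled so that $w_1\ge\dots\ge w_n$, and let $\tilde\A$ consist of their rows. For $1\le i<n$, project rows $i,\dots,n$ onto the orthogonal complement of $(w_i,\dots,w_n)$, obtaining a standard $(n-i)\times2N$ matrix $\B'$. Every design satisfies
\[
\|\ee\|\ge\frac{\sqrt i}{2\|\tilde\A\|}\min_{\x\in\X}\|\B'\x\| .
\]
\end{lemma}

\begin{proof}
Since $\|\B'\x\|\le\|\tilde\A\|$, we may assume $\|\ee\|\le\sqrt i/2$. Recall that $\tau(\A\x)_k=w_k(1+e_k)$. Rows $1,\dots,i$ give $|\tau|\|\tilde\A\|\ge w_i\sqrt i/2$. Rows $i,\dots,n$ give $|\tau|\|\B'\x\|\le w_i\|\ee\|$. Divide the second inequality by the first.
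\end{proof}

\section{Proof of Theorem \ref{t:align}}\label{a:align}
Take $h=h_0/2$ and $m=K-1$. By Lemma~\ref{l:overlap}, $R(0)\le e^{c_hN}$ and $R(1/6)\le e^{-h_0N}$ except with probability $Ce^{-cN}$. Fix such an $\hp$.

If $K\le N$, then \eqref{e:energy} holds for every $\delta\in(0,1)$. The events supplied by Lemma~\ref{l:many} decrease as $\delta\downarrow0$, and their probability bound does not depend on $\delta$. On their intersection, compactness of $\X$ gives a point with zero residual and gain at least $c_h\sqrt N$.

If $K=N+d$, use $1-\rho^2q^2\ge\max\{1-q^2,\delta^2\}$. The integral in \eqref{e:energy} is then at most $\delta^{-d}R(1/6)$. So Lemma~\ref{l:many} applies with $\delta=e^{-hN/d}$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{t:alg}}\label{a:alg}
Given $(\hp,\f)$, the columns of $\mathbf J$ are $a_n\mathbf t_n$, with independent standard $\mathbf t_n\in\mathbb R^{K-1}$. Symmetrization and the contraction principle \cite{ver} give
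\[
\E\min_{\|\mathbf y\|=1}\|\mathbf J^T\mathbf y\|_1\ge\sqrt{2/\pi}\,\|\mathbf a\|_1-2\sqrt K .
\]
The minimum is 1-Lipschitz in $(\mathbf t_n)$, and $\|\mathbf a\|_1/\sqrt N$ concentrates at $\sqrt\pi/2$. Hence, for $K\le cN$ and except with probability $Ce^{-cN}$,
\[
\min_{\|\mathbf y\|=1}\|\mathbf J^T\mathbf y\|_1\ge\frac{\sqrt N}2,\qquad\|\B\|\le2\sqrt N,\qquad\|\rr_0\|\le\frac{\sqrt N}{32}.
\]
By duality, the first inequality says that every $\rr$ equals $\mathbf J\mathbf v$ for some $\mathbf v$ with $\|\mathbf v\|_\infty\le2\|\rr\|/\sqrt N$.

Let $\rr_i=\B\x(\bphi_i)$, and suppose $\|\rr_l\|\le2^{-l}\|\rr_0\|$ for $l\le i$. Then $\bphi_i$ and $\bphi_{i+1}$ have sup norm at most $4\|\rr_0\|/\sqrt N\le1/8$. The function $e^{j\phi}-1-j\phi$ is $\frac18$-Lipschitz on $[-\frac18,\frac18]$. The linear part of the step cancels $\rr_i$, and $\|\mathbf a\|=1$. Therefore
\[
\|\rr_{i+1}\|\le\tfrac18\|\B\|\,\|\bphi_{i+1}-\bphi_i\|_\infty\le\tfrac12\|\rr_i\|.
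\]
By induction the iteration converges to a point $\bphi$ with zero residual. Its gain is
\[
s=\sum_na_n|f_n|\cos\phi_n\ge s_0\cos(4\|\rr_0\|/\sqrt N).
\]
Finally, $\cos^{-2}u\le1+2u^2$ for $|u|\le1/8$.\hfill$\blacksquare$

\section{Proof of Propositions \ref{p:A} and \ref{p:B}}\label{a:prop}
\emph{1) Scheme A, computation error.} Chernoff's bound gives $\PP(U<\E U/2)\le e^{-cN}$. So $p\le Ce^{-cN}$, and we may assume $p\le1/2$. We have
\[
\ee=\Big(\frac{1_{\mathcal S}}{1-p}-1\Big)\mathbf 1+\frac{1_{\mathcal S}}{(1-p)s}\diag(\w)^{-1}\mathbf Q\rr .
\]
If $K\le N$, then $\rr=\mathbf 0$ on $\mathcal S$. This gives unbiasedness and the stated error.

If $K>N$, then $\mathcal S$ and $\x$ depend on $\B$ only through $\B^T\B$. Multiplying $\B$ on the left by an orthogonal matrix preserves its law, fixes $(\mathcal S,s)$ and rotates $\rr$. Hence $\E[1_{\mathcal S}\rr/s]=\mathbf 0$, and $\E[1_{\mathcal S}\rr\rr^T/s^2]$ is a multiple of the identity. By \eqref{e:feas}, the multiple is at most $C\delta^2/K$. So the scheme is unbiased. By \eqref{e:cap}, its computation error is at most
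\[
\frac p{1-p}\|\g\|^2+\frac{C\delta^2G^2}{K^3}\sum_kw_k^{-2}\le CG^2\Big(p+\frac{\delta^2}N\Big).
\]

\emph{2) Scheme A, interference and noise.} When \eqref{e:feas} is used, $\tau^2\le C/N$, $\E W\le2\bar W$ and $S_b\le2S$. So the last term of \eqref{e:mse} is at most $C\Delta$. This suffices, since $K>cN$ in that case.

When Theorem~\ref{t:alg} is used, put $\tilde W=P_{\rm I}\|\hp\|^2+\sigma^2D$ and $u=U/\E U-1$. For all real $u$,
\[
1\{u\ge-\tfrac12\}(1+u)^{-2}\le1-2u+8u^2 .
\]
As $\rr_0$ is independent of $(\hp,\f)$,
\[
\E[\tau^2W]\le\frac{1+32K/N}{(1-p)^2(\E U)^2}\,\E\big[\tilde W(1-2u+8u^2)\big].
\]
We have $\E u=0$, $\E u^2\le C/N$, $\E u^4\le C/N^2$ and $\operatorname{Var}\tilde W\le(\E\tilde W)^2/N$. By Cauchy--Schwarz, the last expectation is at most $(1+C/N)N\bar W$. Now \eqref{e:mse} and \eqref{e:U} give the bound $(1+CK/N)\Delta$.

\emph{3) Scheme B.} Here $e_k=U/\E U-1+\|\hp\|(\mathbf Q\rr_0)_k/(w_k\E U)$, which has mean zero. By \eqref{e:U},
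\[
\E[\ee\ee^T]=\frac{N\diag(\w)^{-2}+(\operatorname{Var}U-N)\mathbf 1\mathbf 1^T}{(\E U)^2}\preceq\frac8{\pi^2N}\diag(\w)^{-2},\qquad\E[\tau^2W]=\frac{8\bar W}{\pi^2N}.
\]
Substitution in \eqref{e:mse} gives $V(\mathbf b)$. The bound for capped powers follows from \eqref{e:cap}.\hfill$\blacksquare$

\section{Proof of Theorem \ref{t:main}}\label{a:main}
If $N\ge C$ and $K\le(1+c)N$, the upper bound follows from Proposition~\ref{p:A}. In the remaining cases $N/d$ and $N/K$ are bounded, and it follows from Proposition~\ref{p:B}.

For the converse, fix an unbiased design. Let the gradients be one vector of norm $G$ multiplied by independent random signs. By \eqref{e:mse}, the worst-case MSE is at least
\begin{equation}\label{e:low}
\frac{G^2}{K^2}\E\|\ee\|^2+\frac{G^2S_b}{K^2}\E[\tau^2W].
\end{equation}

\emph{1) The second term.} We may assume $\bar W>0$. Unbiasedness means $\E[\tau\A\x]=\w$, so $\E[\tau s]=1$. Since $|s|\le s_0$ and $s_0$ is independent of $W$,
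\[
1\le\E[\tau^2W]\;\E s_0^2\;\E[1/W].
\]
The quantity $1/W$ is concave in $\|\hp\|^2$, so $\E[1/W]\le1/\bar W$. By \eqref{e:U} and $S_b\ge S$, the second term is at least $N\Delta/(N+1)$.

\emph{2) The first term for $K\ge4N$.} Let $\mathbf P$ be the orthogonal projection onto the range of $\diag(\mathbf b)\A$. This range contains $\bell=(\ell_k)$. Changing the signs of rows preserves the law of $\A$, so $\E\mathbf P$ is diagonal and $\E\|\mathbf P\mathbf 1\|^2\le2N$. Thus
\[
1=(\E\langle\bell,\mathbf P\mathbf 1\rangle)^2\le2N\,\E\|\bell\|^2 .
\]
It follows that $\E\|\ee\|^2/K^2=\E\|\bell\|^2-1/K\ge1/(4N)$.

\emph{3) The first term for $N+2\le K<4N$.} Apply Lemma~\ref{l:res} to all devices, with $i=\lfloor d/2\rfloor$. Then $\B'$ has $m\in[N+d/2,4N]$ rows. With probability at least $3/4$, $\|\A\|\le6\sqrt N$.

Let $\delta\in(0,1)$. Covering each circle to within $\delta/\sqrt N$ gives a $\delta$-net of $\X$ of size at most
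\[
\prod_n(1+\pi a_n\sqrt N/\delta)\le(1+\pi/\delta)^N .
\]
If $\|\A\|\le6\sqrt N$ and $\min_\X\|\B'\x\|\le\delta\sqrt N$, some net point has $\|\B'\x\|\le7\delta\sqrt N$. Each net point does so with probability at most $(C\delta)^m$. The union bound is $C^N\delta^{d/2}$, which is at most $1/4$ for $\delta=e^{-C'N/d}$ with $C'$ large.

Hence $\|\ee\|\ge\delta\sqrt i/12$ with probability at least $1/2$. Since $d/N\ge e^{-N/d}$, we get $\E\|\ee\|^2/K^2\ge cN^{-1}e^{-CN/d}$.

\emph{4) The first term for $K\le N+1$.} Apply Lemma~\ref{l:res} to three devices, with $i=1$. After a rotation, $\tilde\A$ consists of the $2\times2N$ matrix $\B'$ and one more standard row. Consider three independent events:
\begin{itemize}
\item $a_1^2\ge1/2$, which has probability $2^{1-N}$;
\item the $2\times2$ block of $\B'$ belonging to element 1 has both singular values in $[20\sqrt N,30\sqrt N]$, which has probability at least $e^{-CN}$;
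\item the rest of $\B'$ and the extra row each have norm at most $10\sqrt N$, which has probability at least $1/2$.
\end{itemize}
On their intersection, $\|\B'\x\|\ge10\sqrt{N/2}$ throughout $\X$, and $\|\tilde\A\|\le50\sqrt N$. So $\E\|\ee\|^2\ge ce^{-CN}$. This is the required bound, because $d=1$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{t:sharp}}\label{a:sharp}
In part (a), $N/d\to\infty$. Constants and powers of $N/d$ can therefore be absorbed by changing $\epsilon$, which we take small.

\emph{1) Upper bound in (a).} Put $\delta=e^{-(\varsigma/2-\epsilon)N/d}$ and take $q_1$ from Lemma~\ref{l:overlap}(iii). Except with probability $C_\epsilon e^{-c_\epsilon N}$, the integral in \eqref{e:energy} with $m=K-1$ is at most
\[
(1-q_1^2)^{-d/2}R(1/6)+\delta^{-d}R(q_1)\le e^{-h_0N+o(N)}+e^{-\epsilon N/2}.
\]
By Lemmas \ref{l:overlap}(i) and \ref{l:many}, Theorem~\ref{t:align} holds with this $\delta$ and with constants depending on $\epsilon$. The proof of Proposition~\ref{p:A} then gives an MSE of at most $C_\epsilon(\Delta+G^2e^{-c_\epsilon N}+G^2\delta^2/N)$. The middle term is negligible because $d\to\infty$.

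\emph{2) Lower bound in (a).} Apply Lemma~\ref{l:res} to all devices with $i=\lceil\epsilon d\rceil$. Then $\B'$ has $m=N+k$ rows, where $k=d-i$. Put $\delta=e^{-(\varsigma/2+\epsilon)N/k}$, which tends to zero. By \eqref{e:low} and steps 1 and 3 of Appendix~\ref{a:main}, it suffices to prove
\begin{equation}\label{e:goal}
\PP\big(\min_\X\|\B'\x\|\le\delta\sqrt N\big)\to0 .
\end{equation}
Condition on $\mathbf a$. By the law of large numbers we may assume
\[
\prod_na_n=N^{-N/2}e^{-\gamma_EN/2+o(N)},\qquad\sum_na_n^{-1}\le2N^{3/2}.
\]

Write $x_n=a_ne^{j\theta_n}$, and consider the Gaussian field $H(\boldsymbol\theta,\mathbf y)=\mathbf y^T\B'\x$, with $\mathbf y$ on the unit sphere of $\mathbb R^m$. The number $\min_\X\|\B'\x\|$ is a critical value of $H$. Indeed, at a minimizer take $\mathbf y$ along $\B'\x$. If that vector is zero, take $\mathbf y$ orthogonal to its $N<m$ partial derivatives.

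We use the Kac--Rice formula \cite[Ch.~6]{aw}. For a smooth Gaussian field on a compact manifold, with $(H,\nabla H)$ nondegenerate at each point, the mean number of critical points with value in $[0,u_0]$ is
\[
\int\!\!\int_0^{u_0}\E\big[|\det\nabla^2H|\ \big|\ H=u,\nabla H=\mathbf 0\big]\,p_{H,\nabla H}(u,\mathbf 0)\,du\,d\mathrm{vol}.
\]
At a given point, split block $n$ of $\B'$ into its columns along $x_n$ and along $jx_n$, and split each column along $\mathbf y$ and $\mathbf y^\perp$. This shows that $H$ and the coordinates of $\nabla H$ are independent. Their variances are $1$, except that $\partial H/\partial\theta_n$ has variance $a_n^2$. So the density is at most $(2\pi)^{-(N+m)/2}/\prod_na_n$. The same splitting shows that the conditional Hessian is
\[
\begin{pmatrix}-\diag(a_n\xi_n)&\diag(\mathbf a)\mathbf T^T\\ \mathbf T\diag(\mathbf a)&-u\mathbf I_{m-1}\end{pmatrix},\qquad\boldsymbol\xi=\boldsymbol\zeta+(u-\mathbf a^T\boldsymbol\zeta)\mathbf a,
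\]
where $\mathbf T\in\mathbb R^{(m-1)\times N}$ and $\boldsymbol\zeta\in\mathbb R^N$ are independent and standard. Its determinant has modulus
\[
u^{k-1}\prod_na_n^2\cdot\big|\det\big(\mathbf T^T\mathbf T-u\diag(\xi_n/a_n)\big)\big| .
\]

Expand the last determinant in principal minors of $\mathbf T^T\mathbf T$. A minor of order $N-l$ is nonnegative and has mean $(m-1)!/(k-1+l)!$. The vector $\boldsymbol\xi$ is independent of the event $|\mathbf a^T\boldsymbol\zeta|\le1$, which has probability above $1/2$. Hence, for any index set $\mathcal I$,
\[
\E\prod_{n\in\mathcal I}\frac{|\xi_n|}{a_n}\le2\prod_{n\in\mathcal I}(a_n^{-1}+u+1).
\]
For $u\le\delta\sqrt N$, the sum of these bounds over $|\mathcal I|=l$ is at most $2(4N^{3/2})^l/l!$. The mean modulus of the last determinant is thus at most
\[
2\frac{(m-1)!}{(k-1)!}\sum_{l\ge0}\frac{(4\delta N^2)^l}{(l!)^2}\le2N!\binom{m-1}Ne^{4\sqrt\delta N}=\Big(\frac Ne\Big)^Ne^{o(N)}.
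\]
Therefore the mean number of critical points with value in $[0,\delta\sqrt N]$ is at most
\[
(2\pi)^N\frac{2\pi^{m/2}}{\Gamma(m/2)}\,(2\pi)^{-(N+m)/2}\prod_na_n\cdot\frac{(\delta\sqrt N)^k}k\Big(\frac Ne\Big)^Ne^{o(N)}=e^{\varsigma N/2+o(N)}\delta^k ,
\]
by Stirling's formula and $k=o(N)$. The right side equals $e^{-\epsilon N+o(N)}$, which proves \eqref{e:goal}.

\emph{3) Part (b).} Proposition~\ref{p:B} gives the upper bound. For fixed $\sum_kb_k^2$, minimizing $\sum_kb_k^{-2}$ is a convex problem in $(b_k^2)$. Its optimality conditions give $b_k=\min\{\alpha_k,\bar b\}$.

For the converse, \eqref{e:low} shows that the worst-case MSE of an unbiased design is at least
\begin{equation}\label{e:big}
\frac{G^2S_b}{K^2}\E\big[\tau^2\big(\|\diag(\mathbf b)\A\x\|^2+W\big)\big]-\frac{G^2}K .
\end{equation}
Order $b_1\ge\dots\ge b_K$. Let $i_0=\lceil\sqrt{KN}\rceil$, $b_k'=\min\{b_k,b_{i_0}\}$ and $b'_{K+1}=0$. Then
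\[
S_{b'}\le\Big(1+\frac{i_0}{K-i_0}\Big)S_b=(1+o(1))S_b .
\]
Let $\A_i$ consist of the first $i$ rows. Summation by parts gives
\[
\|\diag(\mathbf b)\A\x\|^2+W\ge\sum_{i\ge i_0}(b_i'^2-b_{i+1}'^2)\sigma_{\min}^2(\A_i)+W=\Big(\sum_kb_k'^2+\bar W\Big)X,
\]
where $X$ is a deterministic convex combination of $1$, $N/\|\hp\|^2$ and the variables $\sigma_{\min}^2(\A_i)/i$, $i\ge i_0$.

Each of these variables has inverse second moment $1+o(1)$, uniformly in $i$. For the singular values, convergence in probability follows from $i/N\to\infty$. Uniform integrability follows from the bound $\PP(\sigma_{\min}(\A_i)\le\sqrt i/(2eu))\le u^{-i/2}$, valid for $u\ge1$ and $i\ge4N\ge8$ \cite[Prop.~10.4]{hmt}. By convexity, $\E X^{-2}\le1+o(1)$.

Also $\E s_0^4=\E U^4/\E\|\hp\|^4=(1+o(1))(\pi^2N/8)^2$. From $\E[\tau s]=1$ we obtain
\[
1\le\E[\tau^2X]\,\E[s_0^2/X]\le(1+o(1))\frac{\pi^2N}8\E[\tau^2X].
\]
So \eqref{e:big} is at least $(1-o(1))V(\mathbf b')-G^2/K$. The last term is negligible, since $V(\mathbf b')\ge8G^2/(\pi^2N)$ by Cauchy--Schwarz.\hfill$\blacksquare$

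\section{Proof of Theorem \ref{t:conv}}\label{a:conv}
We use the standard descent argument \cite{gl}. Given the past, $\E\hat\g=\nabla F(\mathbf u_t)$ and $\E\|\g\|^2\le\|\nabla F(\mathbf u_t)\|^2+\chi^2/K$. Unbiasedness also gives $\E\|\hat\g\|^2=\E\|\g\|^2+\E\|\hat\g-\g\|^2$. By Proposition~\ref{p:A} in the first case, and Theorem~\ref{t:main} in the second,
\[
L\,\E\|\hat\g\|^2\le\varpi\|\nabla F(\mathbf u_t)\|^2+\varepsilon .
\]
Since $\varpi\eta\le1$, smoothness yields
\[
\E F(\mathbf u_{t+1})\le\E F(\mathbf u_t)-\frac\eta2\E\|\nabla F(\mathbf u_t)\|^2+\frac{\eta^2\varepsilon}2 .
\]
Summing over $t$ and dividing by $\eta T/2$ gives \eqref{e:conv}.\hfill$\blacksquare$

\end{document}
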